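# A short proof of the invariant manifold theorems for singular stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the local stable and unstable manifold theorems of Ghani Varzaneh and Riedel for delay equations driven by rough noise. It uses no multiplicative ergodic theorem, no theory of measurable fields of Banach spaces and no abstract invariant manifold theorem. Cramer's rule and Kingman's theorem give a Green's function for the linearised equation, and one argument then produces both manifolds.

## 1. The theorem

### 1.1 Setting

Fix $r>0$, exponents $\frac13<\alpha<\beta<\gamma\le\frac12$, a finite-dimensional space $W$, a linear map $B:W^2\to W$, and $\sigma\in C^3_b(W^2,L(\mathbb R^d,W))$. We study
$$dy_t=B(y_t,y_{t-r})\,dt+\sigma(y_t,y_{t-r})\,d\mathbf X_t(\omega).\tag{1}$$

The time shift by $r$ is an invertible ergodic measure-preserving map $\theta$ of $(\Omega,\mathcal F,\mathbb P)$. The noise $\mathbf X=(X,\mathbb X,\mathbb X(-r))$ is a random delayed $\gamma$-rough path with $\mathbf X_{s,t}(\theta\omega)=\mathbf X_{s+r,t+r}(\omega)$. For a path $m$ we write $m_{s,t}=m_t-m_s$. Put $Z_t=(X_t,X_{t-r})$ and $Z^{(2)}=(\mathbb X,\mathbb X(-r))$. The defining properties of $\mathbf X$ on $[0,r]$ are
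$$Z^{(2)}_{s,t}=Z^{(2)}_{s,u}+Z^{(2)}_{u,t}+Z_{s,u}\otimes X_{u,t},\qquad |Z_{s,t}|\le A|t-s|^\gamma,\qquad |Z^{(2)}_{s,t}|\le A^2|t-s|^{2\gamma},$$
where $A=A_\omega=1+\|\mathbf X(\omega)\|_{\gamma;[0,r]}$.

Let $\mathscr D^\kappa_\omega$ be the space of controlled paths $\xi=(\xi,\xi')$ on $[-r,0]$, with norm
$$|\xi_{-r}|+|\xi'_{-r}|+\|\xi'\|_\kappa+\|\xi^\#\|_{2\kappa},\qquad \xi^\#_{s,t}=\xi_{s,t}-\xi'_sX_{s,t}(\omega).$$
The last two terms are Hölder seminorms. The state space $E_\omega$ is the closure of $\mathscr D^\beta_\omega$ in $\mathscr D^\alpha_\omega$.

Solving (1) on $[0,r]$, with $y'_t=\sigma(y_t,y_{t-r})$, and shifting time back gives a map $\varphi_\omega:E_\omega\to E_{\theta\omega}$. Section 4 proves that it is well defined and $C^1$.

Let $Y$ be a *stationary trajectory*: $Y_\omega\in E_\omega$, $\varphi_\omega(Y_\omega)=Y_{\theta\omega}$, and $(Y_\omega(t),Y'_\omega(t))$ is measurable in $\omega$ for each $t$. Put
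$$\psi_\omega=D\varphi_\omega(Y_\omega),\qquad \psi^n_\omega=\psi_{\theta^{n-1}\omega}\cdots\psi_\omega,\qquad \chi_\omega(v)=\limsup_{n\to\infty}\tfrac1n\log\|\psi^n_\omega v\|.$$
Our integrability hypothesis is the following.

**(I)** There are $\delta\in(0,1]$ and a random variable $L\ge1$ with $\mathbb E\log L<\infty$ such that $\|\psi_\omega\|\le L(\omega)$ and
$$\|D\varphi_\omega(Y_\omega+x)-\psi_\omega\|\le L(\omega)\|x\|^\delta\qquad(\|x\|\le1).$$

A positive random variable $K$ on an invariant set is *tempered* if $\log K(\theta^n\omega)=o(|n|)$ as $n\to\pm\infty$, at every point of that set. Sums, products, powers and shifts of tempered variables are tempered. So is $\sum_{j\in\mathbb Z}e^{-\varepsilon|j|}K\circ\theta^j$ for each $\varepsilon>0$, because $K(\theta^{n+j}\omega)\le C_\eta(\omega)e^{\eta|n|+\eta|j|}$ for every $\eta>0$.

### 1.2 Statement

**Theorem.** *Hypothesis (I) holds if $\mathbb E[A^{1/\gamma}+\|Y\|^{1/\alpha}]<\infty$. Whenever (I) holds, the following is true on a $\theta$-invariant set of full measure.*

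**(A)** *The set $\Sigma$ of finite values of $\chi_\omega$, the Lyapunov spectrum, does not depend on $\omega$. It has finitely many points above any given level.*

*Let $\mu^-$ be its largest negative element, or $-\infty$ if there is none. Let $\mu^+$ be its smallest positive element, if there is one. Put $S_\omega=\{v:\chi_\omega(v)\le\mu^-\}$, and let $U_\omega$ be the space of vectors that have an exponentially decaying backward $\psi$-orbit.*

**(B)** *Consider either of two cases:*

- *the stable case, with $I=\{0,1,2,\dots\}$ and $\mu=-\mu^-$;*
- *the unstable case, if $\mu^+$ exists, with $I=\{0,-1,-2,\dots\}$ and $\mu=\mu^+$.*

*Call $\xi=(\xi^n)_{n\in I}$ an orbit if $\varphi_{\theta^n\omega}(\xi^n)=\xi^{n+1}$ whenever $n,n+1\in I$. Put*
$$d_\upsilon(\xi)=\sup_{n\in I}e^{\upsilon|n|}\|\xi^n-Y_{\theta^n\omega}\|.$$
*There are sets $\mathcal O(\omega)$ of orbits and, for each $\upsilon\in(0,\mu)$, tempered variables $\rho_1^\upsilon,\rho_2^\upsilon,C_\upsilon$ with these properties.*

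1. *$\{d_\upsilon<\rho_1^\upsilon(\omega)\}\subset\mathcal O(\omega)\subset\{d_\upsilon<\rho_2^\upsilon(\omega)\}$.*
2. *The set $\mathcal M(\omega)=\{\xi^0:\xi\in\mathcal O(\omega)\}$ is an embedded $C^1$ submanifold of $E_\omega$. Its tangent space at $Y_\omega$ is $S_\omega$, respectively $U_\omega$.*
3. *If $n\in I$ and $|n|\ge N(\omega)$, then $(\xi^{n+j})_{j\in I}\in\mathcal O(\theta^n\omega)$ for all $\xi\in\mathcal O(\omega)$.*
4. *For all $\xi,\tilde\xi\in\mathcal O(\omega)$ and $n\in I$,*
$$\|\xi^n-\tilde\xi^n\|\le C_\upsilon(\omega)e^{-\upsilon|n|}\|\xi^0-\tilde\xi^0\|.$$

**This contains the main results of [1], Theorems 2.4 and 2.5.** They assume that $Q(A,\|Y\|)$ and $\tilde P(A,\|Y\|)$ are integrable, where $Q,\tilde P$ are polynomials for which
$$\|D\varphi_\omega(\xi)\|\le e^{Q(A,\|\xi\|)},\qquad \|D\varphi_\omega(\xi+x)-D\varphi_\omega(\xi)\|\le\|x\|\,e^{\tilde P(A,\|\xi\|)+\tilde Q(\|x\|)}$$
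with $\tilde Q$ increasing. Whichever such polynomials are used, this is a case of (I) with $\delta=1$.

Take $S^\upsilon_{loc}(\omega)$, respectively $U^\upsilon_{loc}(\omega)$, to be $\mathcal M(\omega)$ for every $\upsilon$. Items 1–3 give assertions (i)–(iii) of those theorems and the inclusions in (iv). Letting $\upsilon\uparrow\mu$ in item 4 gives the decay rate in (iv) and the uniform Lipschitz rate in (v). In the unstable case these refer to the backward orbit in $\mathcal O(\omega)$, which is unique by item 4. Section 5 compares the remaining conventions.

### 1.3 Earlier work and what is new

Mohammed and Scheutzow [8] constructed stable and unstable manifolds for regular stochastic delay equations. Neuenkirch, Nourdin and Tindel [9] introduced rough delay equations, using Gubinelli's controlled paths. The theorem for (1) is due to Ghani Varzaneh and Riedel [1]. Its proof extends over three papers:

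- [2] constructs a measurable field of Banach spaces and proves a multiplicative ergodic theorem on it.
- [3] proves an Oseledets splitting and two abstract invariant manifold theorems.
- [1] proves the estimates for (1), using an Omega lemma, a flow decomposition with time reversal for the drift, and separate expansions for the derivative and its increments.

The later paper [4] allows more general drifts and removes a restriction on the Hölder exponents, but keeps this route. The recent work [5] on singular SPDEs also relies on [3]. For the linear theory, see also the concise proof of González-Tokman and Quas [6] and Zaidan's treatment along single orbits [7]. These construct Oseledets spaces as limits in a Grassmannian.

The contribution here is a proof with three simplifications.

- **Linear theory (§2).** An explicit Green's function on $[-N,N]$ is bounded by Cramer's rule and converges as $N\to\infty$. No Grassmannians, angle estimates, induction over exponents or measurable subspaces occur.
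- **Nonlinear theory (§3).** One inequality gives all the assertions in both time directions.
- **The equation (§4).** One family of weighted norms handles drift and noise together. The difference of two solutions solves a linear equation, and this gives uniqueness, differentiability and (I) at once.

The statement is also somewhat stronger than in [1]. The manifolds are embedded and independent of $\upsilon$, the moment condition is explicit, and $C^3_b$ suffices when $B\ne0$.

Several ingredients are known. The volumes $V_k$ below appear in [6], as does a covering argument like the one in Lemma 2. The temperedness criterion is Mañé's [10]. Bounding finite-interval Green's functions by Cramer's rule is familiar from Anderson localisation. Section 3 is the Perron–Irwin method; compare [11]. Exponentially weighted norms go back to Bielecki, and versions for short increments appear in lecture notes on rough paths by Caravenna, Gubinelli and Zambotti.

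We use the ergodic theorems of Birkhoff and Kingman, Schauder's fixed point theorem, the inverse function theorem, and three further textbook facts.

- *Auerbach's lemma.* A finite-dimensional normed space has a basis of unit vectors whose dual basis consists of unit functionals.
- *The sewing lemma* [12, Lemma 4.2]. Suppose $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le c|t-s|^p$ for $s\le u\le t$, where $p>1$. Then the Riemann sums of $\Xi$ over $[s,t]$ converge to a limit within $C_pc|t-s|^p$ of $\Xi_{s,t}$.
- *The measurable projection theorem* [13, Theorem III.23]. If $\mathcal C$ is Polish, the projection to $\Omega$ of a measurable subset of $\Omega\times\mathcal C$ lies in the completion of $\mathcal F$.

## 2. The Green's function

Let $T:E\to F$ be a bounded operator. Regard $x\in E^k$ as a linear map $\mathbb R^k\to E$, and $f\in(F^*)^k$ as a linear map $F\to\mathbb R^k$. Call a tuple *unit* if its entries have norm at most $1$. Define
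$$V_k(T)=\sup_{f,x\text{ unit}}|\det(fTx)|,\qquad |x|=\sup_{g\text{ unit}}|\det(gx)|,\qquad |f|=\sup_{y\text{ unit}}|\det(fy)|,$$
with $V_0=1$ and $V_{-1}=0$. For unit $x$ and $f$, both $|Tx|$ and $|fT|$ are at most $V_k(T)$.

In §§2–3 the $E_\omega$ may be arbitrary Banach spaces. We use only that $\varphi_\omega$ is $C^1$, hypothesis (I), and two properties that will be verified in §4.

**(C)** There is a set $\Omega_*$ of positive probability on which $\psi_\omega$ is uniformly compact. That is, for each $\varepsilon>0$ there is $\nu$ such that, for all $\omega\in\Omega_*$, the image of the unit ball under $\psi_\omega$ is covered by $\nu$ balls of radius $\varepsilon$.

**(M)** The functions $\omega\mapsto V_k(\psi^n_\omega)$ are measurable for the completion of $\mathcal F$.

After discarding an invariant null set, these countably many functions are $\mathcal F$-measurable.

**Lemma 1.** *Let $k\ge1$ and suppose that $M=fTx$ is invertible. Put $\Delta=|f|\,|x|/|\det M|$. Then*
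$$1\le\Delta V_k(T),\qquad \|xM^{-1}f\|\le k^2\Delta V_{k-1}(T),\qquad \|T-TxM^{-1}fT\|\le\Delta V_{k+1}(T).$$

*Proof.* The claims are unchanged if $x$ and $f$ are composed with invertible $k\times k$ matrices. Apply Auerbach's lemma to the range of $x$ and to $F/\ker f$. With the Hahn–Banach theorem, this lets us assume that $x,f$ are unit and $|x|,|f|\ge1$. Thus $\Delta\ge1/|\det M|$.

The first inequality now follows from the definition of $V_k$. The second is Cramer's rule, since every cofactor of $M$ has modulus at most $V_{k-1}(T)$. The third follows from Schur's formula: for $v\in E$ and $g\in F^*$,
$$\det M\cdot g(T-TxM^{-1}fT)v=\det\begin{pmatrix}fTx&fTv\\ gTx&gTv\end{pmatrix}.\qquad\square$$

**Lemma 2.** *There are constants $\Lambda_k\in[-\infty,\infty)$ with $\Lambda_0=0$ and $\Lambda_k/k\to-\infty$, and an invariant set of full measure on which the following hold.*

- *$L$ is tempered.*
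- *For each $a>\Lambda_k$ there is a tempered $K$ with $V_k(\psi^n_\omega)\le K(\omega)e^{an}$ for all $n\ge0$.*
- *For each $b<\Lambda_k$ there is a tempered $K$ with $V_k(\psi^n_\omega)\ge K(\omega)^{-1}e^{bn}$ for all $n\ge0$.*

*Proof.* For unit $f,x$, the first inequality of Lemma 1 gives
$$|\det(fSTx)|\le|f|\,V_k(S)\,|Tx|\le k!\,V_k(S)V_k(T).$$
So $k!V_k$ is submultiplicative. Since $V_k(\psi_\omega)\le k!L^k$, Kingman's theorem gives constants $\Lambda_k=\lim\frac1n\log V_k(\psi^n_\omega)$ almost surely.

*Decay of $\Lambda_k/k$.* If $T$ maps the unit ball into $\nu$ balls of radius $\varepsilon$, then $V_k(T)\le k!\,\nu\varepsilon^k$. Indeed, for unit $f,x$, the matrix $fTx$ maps the $\ell^1$ unit ball, of volume $2^k/k!$, into $\nu$ cubes of side $2\varepsilon$. Under composition of operators, both the numbers and the radii of covering balls multiply. Use (C) at visits to $\Omega_*$, and a single ball of radius $L$ at other times. Birkhoff's theorem gives
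$$\Lambda_k\le\log\nu+k\big(\mathbb P(\Omega_*)\log\varepsilon+\mathbb E\log L\big).$$
As $\varepsilon$ is arbitrary, $\Lambda_k/k\to-\infty$.

*Temperedness.* Suppose that a random variable $0<K<\infty$ satisfies $K\le CL^k\,K\circ\theta$ for some constant $C$. Then $\log K-\log K\circ\theta$ has integrable positive part. Its Birkhoff sums telescope, so $\frac1n\log K\circ\theta^n$ has almost sure limits as $n\to\pm\infty$. It tends to $0$ in probability, so these limits are $0$. Thus $K$ is tempered almost surely.

This criterion applies to $L$. Since $V_k(\psi^{n+1}_\omega)\le L(\omega)^kV_k(\psi^n_{\theta\omega})$, it also applies to
$$1+\sup_{n\ge0}e^{-an}V_k(\psi^n_\omega)\qquad\text{and}\qquad\inf_{n\ge0}e^{-bn}V_k(\psi^n_\omega),$$
which are almost surely positive and finite. It is enough to treat rational $a,b$, so one invariant null set suffices. $\square$

We stay on this invariant set from now on. Fix $\omega$ and write $E_n=E_{\theta^n\omega}$, $\psi_n=\psi_{\theta^n\omega}$, and $\psi_{n,m}=\psi^{n-m}_{\theta^m\omega}$ for $n\ge m$. A *linear orbit* is a solution of $u_{n+1}=\psi_nu_n$ on an interval of integers.

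Consider the convex function $\lambda\mapsto\max_{k\ge0}(\Lambda_k-k\lambda)$. On each half-line $[a,\infty)$ only finitely many $k$ matter, so it is piecewise affine with finitely many corners there. Let $\Sigma$ be its set of corners; we show below that this is the set in (A). Call the components of $\mathbb R\setminus\Sigma$ *gaps*. On a gap $J$ the maximum is attained at a single index $k(J)$, and different gaps have different indices.

**Proposition 3.** *For each gap $J$ there are operators $G_n(\omega):E_0\to E_n$, $n\in\mathbb Z$, with*
$$G_{n+1}=\psi_nG_n+\mathbf 1_{n=-1}\,\mathrm{id},\tag{2}$$
*such that $\mathrm{id}-G_0$ is a projection of rank $k(J)$. Moreover, for every $\lambda\in J$:*

*(a) $\|G_n(\omega)\|\le K_\lambda(\omega)e^{\lambda n}$ for all $n\in\mathbb Z$, with $K_\lambda$ tempered;*

*(b) the only linear orbit on $\mathbb Z$ with $\|u_n\|=O(e^{\lambda n})$ is zero.*

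*Proof.* Let $k=k(J)$, and note that $\Lambda_k$ is finite.

*Construction on $[-N,N]$.* Choose unit $k$-tuples $x,f$ such that $M=f\psi_{N,-N}x$ satisfies $|\det M|\ge\frac12V_k(\psi_{N,-N})>0$. For $|n|,|m|\le N$ put
$$H_{n,m}=\psi_{n,-N}\,xM^{-1}f\,\psi_{N,m},\qquad G^N_{n,m}=\mathbf 1_{n\ge m}\,\psi_{n,m}-H_{n,m},$$
with $H=0$ if $k=0$. Then $G^N_{n,0}$ satisfies (2) for $-N\le n<N$, and $H_{0,0}$ is a projection of rank $k$. If $u$ is a linear orbit on $[-N,N]$, then $H_{n,m}u_m$ does not depend on $m$. Hence
$$u_n=G^N_{n,-N}u_{-N}-G^N_{n,N}u_N\qquad(-N\le n<N).\tag{3}$$

*The estimate.* Let $p=\min(n,m)$ and $q=\max(n,m)$. Apply Lemma 1 to $T=\psi_{q,p}$ and the tuples $\psi_{p,-N}x$ and $f\psi_{N,q}$. Its third inequality, for $n\ge m$, and its second, for $n<m$, give
$$\|G^N_{n,m}\|\le2(k+1)^2\,\frac{V_k(\psi_{N,q})\,V_{k\pm1}(\psi_{q,p})\,V_k(\psi_{p,-N})}{V_k(\psi_{N,-N})},\tag{4}$$
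with the sign $+$ exactly when $n\ge m$.

Fix $\lambda\in J$. Replacing $\psi$ by $e^{-\lambda}\psi$, with the same $x$ and $f$, multiplies $G^N_{n,m}$ by $e^{-\lambda(n-m)}$. So we may assume $\lambda=0$. Then $\Lambda_{k\pm1}<\Lambda_k-c$ for some $c>0$, where $\Lambda_{-1}=-\infty$.

Let $\varepsilon=c/32$. In (4), use Lemma 2 with the rates $\Lambda_k\pm\varepsilon$ for $V_k$ and the rate $\Lambda_k-c$ for $V_{k\pm1}$. The terms in $\Lambda_k$ cancel, leaving at most $e^{4\varepsilon N-c|n-m|}$. Each of the four tempered factors is evaluated at a time in $[-N,N]$, so it is at most $e^{\varepsilon N}$ times a tempered function of $\omega$. Therefore
$$\|G^N_{n,m}\|\le K(\omega)\,e^{cN/4-c|n-m|}\tag{5}$$
for a tempered $K\ge1$. Inserting (5) in (3) and letting $N\to\infty$ proves (b).

*The limit.* For $\|v\|\le1$, the sequence $u_n=(G^{N+1}_{n,0}-G^N_{n,0})v$ is a linear orbit on $[-N,N]$. By (5), $\|u_{\pm N}\|\le2e^{c/4}Ke^{-3cN/4}$. By (3) and (5),
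$$\|G^{N+1}_{n,0}-G^N_{n,0}\|\le4e^{c/4}K^2e^{-cN/2}\qquad(|n|\le N).$$
Thus $G_n=\lim_NG^N_{n,0}$ exists in operator norm and satisfies (2). Summing from $N=|n|$, where (5) gives the bound $K$, yields $\|G_n\|\le CK^2$. This proves (a).

Finally, $\mathrm{id}-G_0$ is a norm limit of projections of rank $k$, so it is a projection of rank $k$. $\square$

Define
$$\Gamma^+v=(G_nv)_{n\ge0},\qquad \Gamma^-v=(\mathbf 1_{n=0}\,v-G_nv)_{n\le0}.$$
By (2) and (a), these are linear orbits that are $O(e^{\lambda n})$ for every $\lambda\in J$.

**Corollary 4.** *Let $u$ be a linear orbit on $\{n\ge0\}$, respectively $\{n\le0\}$, that is $O(e^{\lambda n})$ for some $\lambda\in J$. Then $u=\Gamma^+u_0$, respectively $u=\Gamma^-u_0$.*

*Proof.* By (2), the sequence $\mathbf 1_{n\ge0}u_n-G_nu_0$, respectively $\mathbf 1_{n<0}u_n+G_nu_0$, is a linear orbit on $\mathbb Z$. It vanishes by (b). $\square$

**Proof of (A).** For each gap $J$, Corollary 4 gives
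$$\chi_\omega(v)<\sup J\iff v\in\operatorname{ran}G_0\iff\chi_\omega(v)\le\inf J.\tag{6}$$
So $\chi_\omega$ takes no value in a gap. The two gaps adjacent to a corner $s$ give nested spaces (6) of different finite codimensions. A vector lying in only one of them has $\chi_\omega(v)=s$. Hence $\Sigma$ is exactly the set of finite values of $\chi_\omega$. $\square$

## 3. The manifolds: proof of (B)

In the stable case, use the gap containing $(\mu^-,0)$ and put $\Gamma=\Gamma^+$. In the unstable case, use the gap containing $(0,\mu^+)$ and put $\Gamma=\Gamma^-$. By Corollary 4, $Pv=(\Gamma v)_0$ is a bounded projection onto $S_\omega$, respectively $U_\omega$, and $\Gamma P=\Gamma$. From here on the two cases are identical.

For $0<\upsilon<\mu$, let $\mathcal X_\upsilon$ be the Banach space of sequences $x_n\in E_n$, $n\in I$, with norm $\|x\|_\upsilon=\sup_ne^{\upsilon|n|}\|x_n\|$. Put $G_{n,m}=G_{n-m}(\theta^m\omega)$. Proposition 3 gives tempered variables $K_\upsilon\ge1$ with
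$$\|\Gamma v\|_\upsilon\le K_\upsilon(\omega)\|v\|,\qquad \|G_{n,m}\|\le K_\upsilon(\theta^m\omega)\,e^{\upsilon|m|-\upsilon|n|}\quad(n,m\in I).$$

We describe an orbit by its deviation $x_n=\xi^n-Y_{\theta^n\omega}$. The orbit equation becomes $x_{n+1}=\psi_nx_n+R_n(x_n)$. Here $R_n$ is $C^1$, $R_n(0)=0$, and $\|DR_n(z)\|\le L(\theta^n\omega)\|z\|^\delta$ for $\|z\|\le1$. Define
$$(\mathcal Nx)_n=\sum_{m:\ m,\,m+1\in I}G_{n,m+1}R_m(x_m),\qquad \mathcal Rx=\mathcal Nx-\Gamma(\mathcal Nx)_0.$$

**The basic inequality.** Suppose $\|x\|_\upsilon,\|\tilde x\|_\upsilon\le\rho\le1$. Then
$$\|R_m(x_m)-R_m(\tilde x_m)\|\le L(\theta^m\omega)\,\rho^\delta e^{-\delta\upsilon|m|}\,\|x_m-\tilde x_m\|.$$
Summing over $m$ shows that, for $a,b\in(0,\mu)$ with $b\le a+\delta\upsilon/2$,
$$\|\mathcal Rx-\mathcal R\tilde x\|_b\le M_{\upsilon,b}\,\rho^\delta\,\|x-\tilde x\|_a,\tag{7}$$
where
$$M_{\upsilon,b}(\omega)=(1+K_b(\omega))\,e^b\sum_{m\in\mathbb Z}e^{-\delta\upsilon|m|/2}K_b(\theta^{m+1}\omega)L(\theta^m\omega)$$
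is tempered and at least $1$.

For $a=b=\upsilon$, the same bounds show that the series for $\mathcal N$ and its termwise derivative converge uniformly on the unit ball of $\mathcal X_\upsilon$. So $\mathcal R$ is $C^1$ on the open unit ball, with $\mathcal R0=0$ and $D\mathcal R(0)=0$.

By (2), $(\mathcal Nx)_{n+1}=\psi_n(\mathcal Nx)_n+R_n(x_n)$. Thus $x$ is an orbit exactly when $x-\mathcal Nx$ is a linear orbit. For $\|x\|_\upsilon\le1$, Corollary 4 therefore gives
$$x\text{ is an orbit}\iff x-\mathcal Rx\in\operatorname{ran}\Gamma\iff x-\mathcal Rx=\Gamma x_0.\tag{8}$$
In particular, for two orbits as in (7),
$$\|x-\tilde x\|_b\le K_b\|x_0-\tilde x_0\|+M_{\upsilon,b}\,\rho^\delta\|x-\tilde x\|_a.\tag{9}$$
Apply (9) finitely many times with $\rho=1$, raising the rate by at most $\delta\upsilon/2$ each time. For all $\upsilon,b\in(0,\mu)$ this gives a tempered $C_{\upsilon,b}\ge1$ such that
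$$\|x-\tilde x\|_b\le C_{\upsilon,b}\|x-\tilde x\|_\upsilon\quad\text{for all orbits in the unit ball of }\mathcal X_\upsilon.\tag{10}$$

**Definition of $\mathcal O(\omega)$.** Fix one $\upsilon_0\in(0,\mu)$ and put $\rho=(2M_{\upsilon_0,\upsilon_0})^{-1/\delta}$. This is tempered and less than $1$. Let $\mathcal B$ be the open ball of radius $\rho(\omega)$ in $\mathcal X_{\upsilon_0}$, and let $\mathcal O(\omega)$ be the set of orbits in $\mathcal B$.

*Item 1.* By (10) with $\tilde x=0$, we can take $\rho_1^\upsilon=\rho/C_{\upsilon,\upsilon_0}$ and $\rho_2^\upsilon=\rho\,C_{\upsilon_0,\upsilon}$.

*Item 2.* By (7), $\mathcal R$ is $\frac12$-Lipschitz on $\mathcal B$. So $\Psi=\mathrm{id}-\mathcal R$ is a $C^1$ diffeomorphism of $\mathcal B$ onto an open neighbourhood of $0$. Let $O$ be the open set of $v\in\operatorname{ran}P$ with $\Gamma v\in\Psi(\mathcal B)$. By (8), $\mathcal O(\omega)=\Psi^{-1}\Gamma(O)$. Hence
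$$\mathcal M(\omega)=Y_\omega+\{v+g(v):v\in O\},\qquad g(v)=(\mathcal R\Psi^{-1}\Gamma v)_0.$$
The map $g$ is $C^1$, with $g(0)=0$ and $Dg(0)=0$. It takes values in $\ker P$, since $(\mathcal Rx)_0=(\mathrm{id}-P)(\mathcal Nx)_0$. So $\mathcal M(\omega)$ is a $C^1$ graph tangent to $\operatorname{ran}P$ at $Y_\omega$.

*Item 3.* The shifted orbit has norm at most $e^{-\upsilon_0|n|}\rho(\omega)$. Since $\rho$ is tempered, this is less than $\rho(\theta^n\omega)$ for large $|n|$.

*Item 4.* Inequality (9) with $a=b=\upsilon=\upsilon_0$ gives $\|x-\tilde x\|_{\upsilon_0}\le2K_{\upsilon_0}\|x_0-\tilde x_0\|$ on $\mathcal O(\omega)$. Now apply (10). $\square$

## 4. The delay equation

It remains to construct $\varphi_\omega$, show that it is $C^1$, verify (C) and (M), and derive (I) from the moment condition.

Fix $\alpha'\in(\frac13,\alpha)$ and put $\delta=1-\alpha'/\alpha$. The constants $C,C_1,C_2$ and the small constant $\varepsilon_0\le1$ depend only on $\sigma$, $B$, $r$ and the exponents.

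### 4.1 Weighted norms

Let $0<\varepsilon\le\varepsilon_0$ and $h>0$ satisfy $Ah^\gamma\le\varepsilon$. In particular $h\le\varepsilon$. For $0\le s<t\le r$ write $\tau=(t-s)/h$, so that
$$|Z_{s,t}|\le\varepsilon\tau^\gamma,\qquad|Z^{(2)}_{s,t}|\le\varepsilon^2\tau^{2\gamma}.$$

We use paths $m=(m,m')$ on $[0,r]$ controlled by $Z$, with remainder $m^\#_{s,t}=m_{s,t}-m'_sZ_{s,t}$. For $0\le\ell\le1/h$ and $\kappa\in\{\alpha',\alpha,\gamma\}$ put
$$|m|_\ell=\sup_te^{-\ell t}|m_t|,\qquad [g]_{\kappa,\ell}=\sup_{0<\tau\le1}e^{-\ell t}\tau^{-\kappa}|g_{s,t}|,$$
$$\langle m\rangle_{\kappa,\ell}=\varepsilon|m'|_\ell+\varepsilon[m']_{\kappa,\ell}+[m^\#]_{2\kappa,\ell},\qquad\|m\|_{\kappa,\ell}=|m|_\ell+\langle m\rangle_{\kappa,\ell}.$$
The norms $\|\cdot\|_{\kappa,\ell}$ are complete, increase with $\kappa$ and decrease with $\ell$. We also write $\|m\|_\infty=|m|_0+\varepsilon|m'|_0$.

Products and compositions carry the derivatives given by the Leibniz and chain rules. Integrals start at $0$. The integral $\int m\,dt$ has derivative $0$. The rough integral $\int m\,d\mathbf X$ has derivative $(m,0)$, and is obtained by sewing $\Xi_{s,t}=m_sX_{s,t}+m'_sZ^{(2)}_{s,t}$.

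**Lemma 5.** *The following hold with constants independent of $\varepsilon$, $h$ and $\ell$.*

*(a) $[m]_{\gamma,\ell}\le\langle m\rangle_{\kappa,\ell}$. If $\ell>0$, then $|m|_\ell\le|m_0|+\frac2{\ell h}\langle m\rangle_{\kappa,\ell}$.*

*(b) $\|am\|_{\kappa,\ell}\le C\|a\|_{\kappa,0}\|m\|_{\kappa,\ell}$.*

*(c) $\langle\int m\,dt\rangle_{\gamma,\ell}\le h|m|_\ell$ and $\langle\int m\,d\mathbf X\rangle_{\gamma,\ell}\le C\varepsilon\|m\|_{\kappa,\ell}$.*

*(d) If $g$ is $\sigma$ or $D\sigma$, and $\varepsilon|w'|_0\le2$, then $\|g(w)\|_{\kappa,\ell}\le C(1+\langle w\rangle_{\kappa,\ell})$.*

*(e) $\|m\|_{\alpha',0}\le C\|m\|_\infty^\delta\|m\|_{\alpha,0}^{1-\delta}$.*

*Proof.* (a) The first bound holds because $2\kappa>\gamma$. For the second, add up increments backwards from $t$ in steps of length at most $h$, and use $\sum_{j\ge0}e^{-\ell hj}\le2/(\ell h)$.

(b) Use (a) and the identities $(am)'=a'm+am'$ and $(am)^\#_{s,t}=a^\#_{s,t}m_s+a_sm^\#_{s,t}+a_{s,t}m_{s,t}$.

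(c) The first bound holds because $\tau\le\tau^{2\gamma}$ for $\tau\le1$. For the second, the algebraic relation for $Z^{(2)}$ gives
$$\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=-m^\#_{s,u}X_{u,t}-m'_{s,u}Z^{(2)}_{u,t}.$$
For $\tau\le1$, the sewing lemma on $[s,t]$ yields
$$\Big|\int_s^tm\,d\mathbf X-m_sX_{s,t}\Big|\le\varepsilon e^{\ell t}\langle m\rangle_{\kappa,\ell}\,(\tau^{2\gamma}+C\tau^{3\kappa}).$$
This bounds the remainder, since $3\kappa>1\ge2\gamma$. The derivative $(m,0)$ is handled by (a).

(d) Both $g(w)$ and $\varepsilon Dg(w)w'$ are bounded by $C$. The increments of the latter are at most $C(|w_{s,t}|+\varepsilon|w'_{s,t}|)$. For the remainder, compare with the point $z=w_s+w'_sZ_{s,t}$:
$$|g(w)^\#_{s,t}|\le|g(w_t)-g(z)|+|g(z)-g(w_s)-Dg(w_s)(z-w_s)|\le C|w^\#_{s,t}|+C\tau^{2\gamma}.$$

(e) For $\tau\le1$, both $\varepsilon|m'_{s,t}|$ and $|m^\#_{s,t}|$ are at most $2\|m\|_\infty$. Take the weighted geometric mean of this bound and the Hölder bounds. $\square$

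The bound in (d) is linear in $\langle w\rangle$. This is what lets us treat the unbounded drift directly.

We next compare these norms with the original ones. For $\xi\in\mathscr D^\alpha_\omega$, with norm $\|\xi\|$, put $\hat\xi_t=\xi_{t-r}$ and $\hat\xi'_t=(0,\xi'_{t-r})$. We have $\sup|\xi'|\le C\|\xi\|$, $|\hat\xi|_0\le CA\|\xi\|$ and $hA\le h^{1-\gamma}\le h^\alpha$. Hence
$$h|\hat\xi|_0+\langle\hat\xi\rangle_{\alpha,0}\le\varepsilon\sup|\xi'|+Ch^\alpha\|\xi\|.\tag{11}$$
Call $\xi$ *admissible* if the left side is at most $1$. Every bounded set is admissible for suitable $\varepsilon$ and $h$.

In the other direction, a path $u$ whose derivative has zero second component defines an element $u_{r+\cdot}$ controlled by $X(\theta\omega)$. We have
$$\|\hat\xi\|_{\alpha,0}\le Ch^{-1}\|\xi\|,\qquad\|u_{r+\cdot}\|_{\mathscr D^\gamma_{\theta\omega}}\le Ch^{-1}\|u\|_{\gamma,0}\le e^{C/h}\|u\|_{\gamma,1/h}.\tag{12}$$
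The first bound follows from (11). For the second, use $\varepsilon^{-1}\le h^{-\gamma}$ and bound increments with $\tau>1$ by supremum norms. Reversed time pairs are covered by $u^\#_{t,s}=-u^\#_{s,t}+u'_{s,t}Z_{s,t}$.

### 4.2 The solution map

**Proposition 6.** *Equation (1) has a unique solution on $[0,r]$ for every $\xi\in\mathscr D^\alpha_\omega$. The map $\varphi_\omega:\mathscr D^\alpha_\omega\to\mathscr D^\gamma_{\theta\omega}$ is $C^1$. On every open admissible set, in the operator norm between these spaces,*
$$\|D\varphi_\omega(\xi)\|\le e^{C/h},\qquad\|D\varphi_\omega(\tilde\xi)-D\varphi_\omega(\xi)\|\le e^{C/h}\|\tilde\xi-\xi\|^\delta.$$

*Proof.* *Step 1: existence and an a priori bound.* Let $\xi$ be admissible. Solutions are the fixed points, of finite $\|\cdot\|_{\alpha,0}$ norm, of
$$\Phi(y)=\xi_0+\int B(y,\hat\xi)\,dt+\int\sigma(y,\hat\xi)\,d\mathbf X.$$
Take $\varepsilon_0\sup|\sigma|\le1$. Then every path $y$ in the range of $\Phi$ satisfies
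$$y_0=\xi_0,\qquad\varepsilon|y'|_0\le1.\tag{13}$$
For any $y$ satisfying (13), Lemma 5(a) gives $h|y|_\ell\le1+\frac2\ell\langle y\rangle_{\alpha,\ell}$. Parts (c) and (d) then give
$$\langle\Phi y\rangle_{\gamma,\ell}\le C_1+C_1(\ell^{-1}+\varepsilon)\langle y\rangle_{\alpha,\ell}.$$
Choose $\ell=4C_1$ and $\varepsilon_0\le1/(4C_1)$, so that $\ell h\le1$. The right side is then at most $C_1+\frac12\langle y\rangle_{\alpha,\ell}$.

So $\Phi$ preserves the nonempty convex set defined by (13) and $\langle y\rangle_{\alpha,\ell}\le2C_1$. This set is compact for $\|\cdot\|_\infty$ by the Arzelà–Ascoli theorem. On it, uniform convergence of $(y,y')$ implies convergence of $\sigma(y,\hat\xi)$ in $\|\cdot\|_{\alpha',0}$, by (d) and (e). Hence $\Phi$ is continuous, by (a) and (c). Schauder's theorem gives a solution.

The same inequality shows that every solution satisfies
$$\langle y\rangle_{\gamma,0}\le2C_1e^{4C_1r}.\tag{14}$$

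*Step 2: linear equations.* Let $y,\tilde y$ be solutions with admissible data $\xi,\tilde\xi$. Put $w=(y,\hat\xi)$, define $\tilde w$ likewise, and consider the controlled path
$$a=a(w,\tilde w)=\int_0^1D\sigma\big(w+q(\tilde w-w)\big)\,dq.$$
By (14) and (d), $\|a\|_{\alpha,0}\le C_2$.

Now take $\ell=1/h$ and put $T_am=\int Bm\,dt+\int am\,d\mathbf X$. After decreasing $\varepsilon_0$ once more, (a)–(c) give
$$\|T_am\|_{\gamma,\ell}\le C\varepsilon\|m\|_{\alpha',\ell}\le\tfrac12\|m\|_{\alpha',\ell}.$$
By the contraction principle, for each $\eta\in\mathscr D^\alpha_\omega$ the equation
$$u=\eta_0+T_a(u,\hat\eta)\tag{15}$$
has a unique solution $u=\mathsf S_a\eta$. It is linear in $\eta$, and $\|u\|_{\gamma,\ell}\le3\|\hat\eta\|_{\alpha,0}$.

If $b$ is a second coefficient of the same kind, then
$$\mathsf S_a\eta-\mathsf S_b\eta=T_a(\mathsf S_a\eta-\mathsf S_b\eta,\,0)+\int(a-b)(\mathsf S_b\eta,\hat\eta)\,d\mathbf X.$$
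So $\|\mathsf S_a\eta-\mathsf S_b\eta\|_{\gamma,\ell}\le C\|a-b\|_{\alpha',0}\|\hat\eta\|_{\alpha,0}$. By (e) and (12), as operators $\mathscr D^\alpha_\omega\to\mathscr D^\gamma_{\theta\omega}$,
$$\|\mathsf S_a\|\le e^{C/h},\qquad\|\mathsf S_a-\mathsf S_b\|\le e^{C/h}\|a-b\|_\infty^\delta.\tag{16}$$

*Step 3: differences of solutions.* The identity $\sigma(\tilde w)-\sigma(w)=a(w,\tilde w)(\tilde w-w)$ holds as an identity of controlled paths. To see this, apply the fundamental theorem of calculus to $\sigma(w)$ and to $D\sigma(w)w'$ along the segment from $w$ to $\tilde w$. Therefore
$$\tilde y-y=\mathsf S_{a(w,\tilde w)}(\tilde\xi-\xi).\tag{17}$$
This proves uniqueness, and also $\|\tilde w-w\|_\infty\le e^{C/h}\|\tilde\xi-\xi\|$.

Let $b$ be either $a(w,\tilde w)$ or $a(\tilde w,\tilde w)$. The maps $D\sigma$ and $D^2\sigma$ are bounded and Lipschitz, and $\varepsilon|w'|_0,\varepsilon|\tilde w'|_0\le2$. Hence $\|b-a(w,w)\|_\infty\le C\|\tilde w-w\|_\infty$, and (16) gives
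$$\|\mathsf S_b-\mathsf S_{a(w,w)}\|\le e^{C/h}\|\tilde\xi-\xi\|^\delta.$$
With (17), the first choice of $b$ shows that $\varphi_\omega$ is differentiable and $D\varphi_\omega(\xi)=\mathsf S_{a(w,w)}$. The second choice gives the Hölder bound. $\square$

Since $\mathscr D^\gamma_{\theta\omega}$ embeds continuously in $E_{\theta\omega}$, the restriction $\varphi_\omega:E_\omega\to E_{\theta\omega}$ is well defined and $C^1$.

### 4.3 Verification of (I), (C) and (M)

**(I).** By stationarity, $Y_\omega$ is a segment of a solution, so $\sup|Y'_\omega|\le\sup|\sigma|$. Thus $\sup|\xi'|\le C$ whenever $\|\xi-Y_\omega\|<2$. By (11), this ball is admissible for a deterministic $\varepsilon$ and
$$1/h=C\big(A^{1/\gamma}+\|Y_\omega\|^{1/\alpha}\big).$$
Proposition 6 gives the bounds in (I) with $\log L=C(A^{1/\gamma}+\|Y_\omega\|^{1/\alpha})$. This proves the first sentence of the theorem.

**(C).** Let $\mathcal C$ be the separable Banach space of continuous pairs $(\xi,\xi')$ on $[-r,0]$, with the supremum norm. Choose $R$ so that $\Omega_*=\{A_\omega+\|Y_\omega\|\le R\}$ has positive probability.

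By Proposition 6, the images of the unit balls under $\psi_\omega$, for $\omega\in\Omega_*$, are bounded in $\mathscr D^\gamma_{\theta\omega}$ by a single constant. By Arzelà–Ascoli they lie in a single compact subset of $\mathcal C$. For two points $u,\tilde u$ of the same image, interpolation as in Lemma 5(e) gives
$$\|u-\tilde u\|_{E_{\theta\omega}}\le C_R\|u-\tilde u\|_{\mathcal C}^{1-\alpha/\gamma}.$$
Cutting the compact set into finitely many pieces of small diameter proves (C).

**(M).** Hölder seminorms can be computed at rational times. So the $\mathscr D^\kappa_\omega$ norm, with the value $\infty$ allowed, is a measurable function on $\Omega\times\mathcal C$. For the same reason, the norm of $E_\omega$ is the supremum of countably many linear functionals, each jointly measurable in $(\omega,\xi)$.

By multilinearity of the determinant, these functionals suffice in the definition of $V_k(\psi^n_\omega)$. By density, initial vectors in $\mathscr D^\beta_\omega$ suffice.

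The set
$$\{(\omega,\eta,u):\ \eta\in\mathscr D^\beta_\omega,\ u\in\mathscr D^\beta_{\theta\omega},\ u=\psi_\omega\eta\}$$
is measurable in $\Omega\times\mathcal C^2$. Indeed, the last condition says that (15) holds at rational times, for the path and for its derivative. The coefficient in (15) is built from $Y_\omega$ and $Y_{\theta\omega}$, and the integrals are limits of jointly measurable Riemann sums.

Consequently $\{\omega:V_k(\psi^n_\omega)>c\}$ is the projection of a measurable subset of $\Omega\times\mathcal C^{k(n+1)}$. That subset consists of $k$ linear orbits on $\{0,\dots,n\}$ that start in the unit ball and whose endpoints give a determinant of modulus greater than $c$. The measurable projection theorem gives (M).

This completes the proof of the theorem. $\blacksquare$

## 5. Comparison with the conventions of [1]

**The subspaces.** In [1], $\mu^-$ and $\mu^+$ are written $\mu_{j_0}$ and $\mu_{k_0}$, the latter being the smallest positive exponent, as in [3]. The stable space is defined as here. The unstable space is the sum of the Oseledets spaces with positive exponents. By the defining properties of those spaces, this sum lies in our $U_\omega$ and is a complement of $\{\chi_\omega\le0\}$. By (6) and Corollary 4, our $U_\omega$ is also such a complement. So the two agree.

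**Measurability of $Y$.** The definition in [1] asks only that $\|Y_\omega\|$ be measurable. Its theorems, however, refer to the Lyapunov spectrum of $\psi$, which is defined in [2, 3] through measurable volumes $D_k(\psi^n_\omega)$. We used measurability of the path $Y$ only to obtain (M), and (M) only in Lemma 2. The volumes $D_k$ are submultiplicative and satisfy $D_k\le V_k\le k!D_k$ [6, §2]. So Lemma 2 can equally be proved from measurability of the $D_k$.

**Ergodicity.** We took the time-$r$ shift to be ergodic, as the application of [3] in [1] requires. Without this assumption, the proof works with $\Lambda_k$, $\Sigma$ and $\mu^\pm$ depending on $\omega$ in a $\theta$-invariant way. Almost every orbit visits some set $\{A+\|Y\|\le R\}$ with positive frequency, which suffices for the covering argument. The temperedness criterion is applied on the invariant sets $\{\Lambda_k<a\}$ and $\{\Lambda_k>b\}$. The rest of §§2–3 works one orbit at a time. Taking each auxiliary rate to be the first suitable rational in a fixed enumeration keeps the constants measurable.
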